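# Locally covariant S-matrices beyond perturbation theory: the phase problem in external fields

Claude

*Autonomous unpublished manuscript*

## Abstract

When a quantized scalar or Dirac field is scattered by a classical external field, the field equation determines the scattering operator only up to a phase. The derivative of this phase enters the current and the stress-energy tensor, and it is an old problem to choose it causally and covariantly without expanding in the external field. We make such a choice on every globally hyperbolic spacetime of dimension $n\ge2$, for compactly supported deformations, of arbitrary size, of the metric, the gauge field and the potential. The resulting unitaries belong to the local von Neumann algebras, do not depend on a state, factorize causally, and satisfy the Ward identities and Schwinger's action principle. The main tool is the parameterized microlocal spectrum condition. The remaining freedom in the phase is classified by the Peetre–Slovák theorem.

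## Introduction

### Scattering in external fields: state of the art

Let a linear quantum field propagate through a background which is modified in a compact region. The modification induces a Bogoliubov transformation. Its implementability by a unitary $S$ is decided by the criteria of [27, 28]; see [24] for electromagnetic and [31] for gravitational perturbations of Minkowski spacetime. These results leave the phase of $S$ free. The phase matters, because Bogoliubov's formula $J=-iS^{-1}\delta S$ expresses the current, or the stress-energy tensor, through the variation of $S$ with the background. The *phase problem* asks for a choice for which $S$ is causal, covariant and gauge invariant, and for which $J$ exists.

For gauge potentials on Minkowski spacetime there is a considerable literature. Scharf and Wreszinski [25] proposed fixing the phase by causality. Causal and gauge invariant phases were obtained in [18, 19] by parallel transport along a regularized evolution in a chosen time coordinate; see also [12], and [9] for explicit renormalized formulas. The evolution constructed in [7] leaves the phase free, and Deckert and Merkl [8] present its identification, with that of the physical current, as an open problem.

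Less is known when the metric varies. The light cones then move, and perturbation theory is not expected to converge [6, §4]. The strongest result we know is that of Buchholz and Fredenhagen [6]. For the scalar field on Minkowski spacetime, and perturbations adapted to a fixed time coordinate, they prove by a cohomological argument that some choice of phases factorizes causally. That statement does not provide Poincaré covariance, diffeomorphism invariance or differentiability. We know of no earlier solution on general curved spacetimes.

### Locally covariant renormalization: state of the art

Hollands and Wald constructed locally covariant time-ordered products [13]. For the scalar field with $n>2$, they showed that a change of background can be treated as an interaction, order by order [14]. Zahn extended this to Dirac fields and variations of the gauge field for $n\le4$ [32], and the transport generated by the current was used in [26] to detect global anomalies. These constructions take place in algebras of Wick polynomials and do not produce unitary operators.

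The original axioms required analytic dependence on the background. Khavkine and Moretti [16] showed that smooth dependence suffices to classify Wick powers, and Moro [22] developed this into a method. A state is carried through a smooth family of backgrounds by Møller operators. Its singularities are controlled jointly in the point and the parameter, and joint smoothness is read as smoothness on the infinite dimensional space of backgrounds.

We apply this method to the phase problem, which [22] does not consider. The renormalized current becomes a smooth connection on the space of backgrounds, which can be integrated instead of expanded. We prove that it is flat and that its parallel transport is the required S-matrix.

### Structure of the paper and main results

**Section 1: Preliminaries.** We describe the backgrounds and construct Hadamard parametrices depending on parameters.

**Section 2: The current.** We prove the parameterized microlocal spectrum condition (Proposition 2.2) and the integrability of the current (Theorem 2.5). The obstruction to integrability is the one met in [14, 32]. Our proof that it vanishes combines the scaling families of [13, 22] with an idea of Anderson and Pohjanpelto [1] on translation invariant equations.

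**Section 3: The S-matrix.** The main result is Theorem 3.2, which constructs the S-matrix. Theorem 3.5 classifies the freedom in its phase. Corollaries 3.6 and 3.7 treat the settings of [6] and [8].

The S-matrix is attached to a homotopy class of paths of backgrounds. Inside a convex class, such as all gauge fields and potentials over a given metric, or the class of [6], it depends only on the endpoints. We do not decide whether non-contractible loops of metrics can carry a phase, and we do not treat chiral fermions.

## 1. Preliminaries

In this section we fix a notation covering bosons and fermions together, and collect the analytic tools.

### 1.1 Backgrounds and Møller operators

Let $n\ge2$ and $\eta=\mathrm{diag}(-1,1,\dots,1)$. Fix a finite dimensional real vector space $E_0$ with a non-degenerate bilinear form $b$ of one of two kinds.

- **(B)** $b$ is symmetric and positive definite. Put $\mathsf G=O(E_0)$, $\epsilon=\kappa=1$, $d=2$.
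- **(F)** $b$ is antisymmetric, and there are $b$-skew matrices with $\gamma^a\gamma^c+\gamma^c\gamma^a=2\eta^{ac}$ and $b(\gamma^0u,u)>0$ for $u\neq0$. The group $\mathsf G$ is generated by $\mathrm{Spin}_0(1,n-1)$ and the isometries commuting with all $\gamma^a$. Put $\epsilon=-1$, $\kappa=-i$, $d=1$.

Complex Dirac spinors with any internal indices fall under (F), with $b(u,v)=\mathrm{Re}(u^\dagger\gamma^0v)$. In both cases $\kappa^2=\epsilon$ and $\bar\kappa=\epsilon\kappa$.

Let $E\to M$ have fibre $E_0$ and structure group $\mathsf G$. *Sections* are $E$-valued half-densities, and $\mathscr D$ is the space of real test sections. The pairing $(f,u)=\int b(f,u)$ involves no metric. A star denotes the complex-linear adjoint for this pairing.

**Definition 1.1.** A *background* is an operator $P=P^*$ which in coordinates and $\mathsf G$-frames reads
$$\text{(B)}\quad P=\partial_\mu g^{\mu\nu}\partial_\nu+A^\mu\partial_\mu+\partial_\mu A^\mu+B,\qquad \text{(F)}\quad P=\tfrac12\gamma^a(e_a^\mu\partial_\mu+\partial_\mu e^\mu_a)+B .$$
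Products are compositions, $A^\mu$ is skew, and $B$ is self-adjoint. The tensor $g^{\mu\nu}$, respectively $\eta^{ac}e_a^\mu e_c^\nu$, is the inverse of a time-oriented globally hyperbolic metric. In (F), $e_0$ is future directed.

This covers all Klein–Gordon and Dirac operators coupled to a gauge field and a self-adjoint potential. The operator $P$ is linear in its list of coefficients $\psi$. We give the leading coefficient *weight* $0$, $A$ weight $1$, and $B$ weight $d$.

A *variation* is a compactly supported operator $X$ of the same form, with arbitrary leading coefficient. If $\chi$ is a function, then $\chi\cdot X=\frac12(\chi X+X\chi)$ is again a variation. A *family* is a jointly smooth collection of backgrounds $P_s$, with $s$ in a convex open subset of some $\mathbb R^k$, which is independent of $s$ outside a compact set $K$. A *path* is the restriction of a one-parameter family to $[0,1]$.

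We use two geometric facts.

- Let $t:M\to\mathbb R$ be a surjective Cauchy temporal function of $g$ [4]. If $g'=g$ outside $K$ and $dt$ is timelike for $g'$, then $t$ is Cauchy for $g'$. Indeed, near $K$ the function $t$ grows at a definite rate along $g'$-causal curves. An inextendible causal ray on which $t$ is bounded would therefore eventually stay outside $K$, which is impossible.
- An open set containing $K$ which is causally convex for one member of a family is causally convex for all, because the parts of a causal curve outside $K$ are causal for each member.

By the first fact, $P+sX$ is a family for small $s$, and the members of a family have, locally in $s$, a common Cauchy temporal function. By the energy estimates, the retarded and advanced Green operators $G_s^\pm$ then preserve joint smoothness in the point and the parameter. We set $G=G^+-G^-$.

For two members $P$ and $P'=P+\Delta$ of a family, put
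$$R_\pm=1-G'^\pm\Delta,\qquad r_\pm=R_\pm^*=1-\Delta G'^\mp,\qquad \tau_\pm=\Delta R_\pm .$$
The identities $G^\pm-G'^\pm=G'^\pm\Delta G^\pm=G^\pm\Delta G'^\pm$ show that the $r_\pm$ are bijections of $\mathscr D$, and that
$$r_\pm P'=P,\qquad R_\pm Gr_\pm=G',\qquad r_+(P,P')\,r_+(P',P'')=r_+(P,P''),\tag{1.1}$$
$$r_-r_+^{-1}=1-\tau_+G,\qquad \tau_+^*=\tau_-,\qquad \tau_\mp G\tau_\pm=\tau_--\tau_+,\qquad \dot\tau_+=r_-\dot P'R_+ .\tag{1.2}$$
The dot is a derivative along the family with $P$ fixed.

### 1.2 Convenient calculus and Peetre–Slovák's theorem

Smooth curves in the Fréchet space of sections supported in a fixed compact set are exactly the jointly smooth families. A function on an open subset of such a space which is smooth along these curves has continuous multilinear derivatives of all orders, and obeys the chain rule [17]. As in [22], this lets us check smoothness in finite dimensional families.

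**Theorem 1.2** (Peetre–Slovák [29, 23]). *Let $\mathcal E$ map local sections of a finite dimensional fibre bundle to local sections of another. Suppose that $\mathcal E(\psi)(x)$ depends only on the germ of $\psi$ at $x$, and that jointly smooth families are mapped to jointly smooth families. Then, near each infinite jet, $\mathcal E(\psi)(x)$ is a smooth function of a finite jet of $\psi$ at $x$.*

### 1.3 Hadamard parametrices

Put $L=P$ in case (B) and $L=P^2$ in case (F). Let $\sigma(x,y)$ be the squared geodesic distance, positive at spacelike separation, and set $\mathsf e_k=(4\pi t)^{-n/2}t^ke^{-\sigma/4t}$. The heat coefficients $v_k(x,y)$, $k\geq 0$, are the smooth kernels for which $\sum v_k\mathsf e_k$ formally solves $\partial_t=L_x$, with $v_0(x,x)$ equal to the identity times the volume density.

Fix a length $\ell$. For $k\in\mathbb Z$ define the finite part
$$h_k=\operatorname*{f.p.}_{\alpha=0}\ (4\pi)^{-n/2}\,\ell^{-2\alpha}\,\Gamma\big(\tfrac n2-1-k-\alpha\big)\,(\sigma/4)^{k+\alpha+1-n/2}.$$
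It is a distribution through the prescription $\sigma=-(z^0-i0)^2+|\vec z|^2$, where $z$ denotes the components of $\exp_y^{-1}x$ in a time-oriented orthonormal frame.

Let $H_L$ be an asymptotic sum of $\sum_{k\ge0}v_kh_k$. The *Hadamard parametrix* is $H=H_L$ in case (B) and $H=PH_L$ in case (F). It is defined up to smooth kernels vanishing to infinite order on the diagonal. It is affine in $\log\ell$, and
$$H^{\ell/\lambda}_{\lambda^dP}=\lambda^{-d}H^\ell_P\qquad(\lambda>0).\tag{1.3}$$

Let $\mathcal N^+$ be the set of non-zero null covectors which are positive on future timelike vectors.

**Lemma 1.3.** *For a family $P_s$, near any point $(s_0,x_0,x_0)$, the sum can be chosen so that:*

*(i) $H_s-\overline{H_s}-iG_s$ is jointly smooth in $(s,x,y)$;*

*(ii) the joint wave front set of $H$ consists of points $(s,x,y;\zeta,-p,p')$ with $p,p'\in\mathcal N_s^+$.*

*Proof.* On Minkowski space, $\mathrm{WF}(h_k)$ consists of points $(z,-p)$ with $p\in\mathcal N^+$ and $z$ a multiple of $p^\sharp$. The map $z(s,x,y)$ is a submersion in $x$ and in $y$ separately. Pull-back and Gauss' lemma give (ii) for each term.

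Sum with cutoffs $\chi(\sigma/\varepsilon_k)$ as in [2, §2.4], treating $s$ as an extra variable. For each $r$, sufficiently far tails are jointly $C^r$ and vanish to order $r$ on the diagonal. This proves (ii).

The reflection formula for $\Gamma$ gives $h_k-\bar h_k=-i\,k!\,(\mathsf R^+_{2k+2}-\mathsf R^-_{2k+2})$, where $\mathsf R^\pm$ are the Riesz distributions. Hence $H_L-\overline{H_L}=i(\widetilde G^+-\widetilde G^-)$, where $\widetilde G^\pm$ are the approximate fundamental solutions of [2, §2.4]. The error $L\widetilde G^\pm-1$ is jointly smooth and supported in $x\in J^\pm(y)$. Applying $G_L^\pm$ shows that $\widetilde G^\pm-G_L^\pm$ is jointly smooth. In case (F), apply $P$ and use $G^\pm=PG_L^\pm$. ∎

**Lemma 1.4.** *The kernel of $PH-HP$ is $O(|x-y|^\infty)$ as $x\to y$ within a closed cone of spacelike directions.*

*Proof.* It suffices to treat $H_L$, together with its derivatives. Both $\mathsf e_k$ and $h_k$ obey the rule $\partial_\sigma f_k=-\frac14f_{k-1}$. The commutators of $P$ with $\sum v_k\mathsf e_k$ and with $\sum v_kh_k$ are therefore $\sum c_k\mathsf e_k$ and $\sum c_kh_k$, with the same smooth kernels $c_k$. We show that each $c_k$ vanishes to infinite order on the diagonal, by changing signature as in [20].

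Up to the common factor $|\det g|^{1/2}$, the Taylor coefficients of $c_k$ at a point of the diagonal are universal polynomials in the jets of $\psi$ and in $1/\det(g^{\mu\nu})$. The same polynomials apply when $g^{\mu\nu}$ is positive definite. In case (F), this means taking $e_0$ imaginary.

In that situation, extend the given germ to a torus. Then $\sum v_k\mathsf e_k$ is the asymptotic expansion of the kernel of $e^{tL}$ [3, §2.5], and $e^{tL}$ commutes with $P$. Substituting $x=y+\sqrt t\,z$ shows that all Taylor coefficients of all $c_k$ vanish. The polynomials thus vanish on an open subset of a real form of the complex jet space, and hence identically. ∎

## 2. Quantum fields in external backgrounds: the current

In this section we define the current and study it as a one-form on the space of backgrounds. For Hilbert space valued distributions, wave front sets are defined by the norm of the localized Fourier transform [30]. The rules of [15, §8.2] hold with the same proofs, with products taking values in the tensor product.

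### 2.1 The parameterized microlocal spectrum condition

**Definition 2.1.** A *state* $\omega$ of $P$ means a quasifree Hadamard state. It is given by a distribution $\Phi$ with values in a Hilbert space $\mathcal H$ such that:

- $P\Phi=0$ and $\mathrm{WF}(\Phi)\subset\mathcal N^+$;
- $\mathcal H_0=\Phi(\mathscr D\otimes\mathbb C)$ is dense;
- the operator $W$ defined by $\langle\Phi f,\Phi f'\rangle=\kappa(f,Wf')$, for $f,f'\in\mathscr D$, satisfies $W-\overline W=iG$.

States exist by the deformation argument of [11]. The only particular state needed below is the massive Minkowski vacuum. We have $W^*=\overline W$.

A distribution with smooth imaginary part has a symmetric wave front set. Since $\mathcal N^+\cap-\mathcal N^+=\emptyset$, it follows that $Wf$ is smooth for $f\in\mathscr D$, and that the kernels $W$ of two states differ by a smooth real kernel.

On the symmetric, respectively antisymmetric, Fock space over $\mathcal H$, with vacuum $\Omega$, put $\varphi(\xi)=a(\xi)+a^\dagger(\xi)$ and $\phi(f)=\varphi(\Phi f)$. Let $\mathcal F_0$ be the algebraic Fock space over $\mathcal H_0$. With $\beta=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$ in case (B) and $\beta=2\,\mathrm{Re}\langle\cdot,\cdot\rangle$ in case (F),
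$$\varphi(\xi)\varphi(\xi')-\epsilon\,\varphi(\xi')\varphi(\xi)=i\kappa\,\beta(\xi,\xi').$$
Each $\xi\in\mathcal H_0$ defines a smooth real solution $u_\xi$, characterized by
$$\beta(\Phi f,\xi)=(f,u_\xi),\qquad \beta(\xi,\Phi f)=-(u_\xi,f).\tag{2.1}$$
In particular $u_{\Phi f}=Gf$.

Given a family and a state of $P_0$, put $\Phi_s=\Phi\circ r_+(P_0,P_s)$, so that $W_s=R_+Wr_+$.

**Proposition 2.2.** *The joint wave front set of $\Phi_s(x)$ consists of points $(s,x;\zeta,p)$ with $p\in\mathcal N_s^+$. In particular $\Phi_s$ defines a state $\omega_s$ of $P_s$. Moreover, $w_s=W_s-H_s$ is jointly smooth near the diagonal.*

*Proof.* **Step 1.** Fix $s_0$ and a common Cauchy temporal function $t$ for nearby $s$. Call $x$ *good* if the asserted bound holds near $(s_0,x)$. Good points form an open set. It contains $\{t<\min_Kt\}$, where $\Phi_s=\Phi$.

Suppose $x_0$ is not good. The points of $J^-(x_0)$ which are not good form a compact set; let $x$ minimize $t$ on it. All other points of $J^-(x)$ are good.

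Take a neighbourhood $N$ of $x$ as in Lemma 1.3. Choose $\chi(t)$ rising from $0$ to $1$ just below $x$, with $J^-(x)\cap\operatorname{supp}\chi\subset N$. Let $\chi_1\in C_c^\infty(N)$ be supported in good points and equal to $1$ near $J^-(x)\cap\operatorname{supp}d\chi$. Near $(s_0,x)$,
$$\Phi_s=G_s\,\chi_1[P_s,\chi]\Phi_s .$$
By Lemma 1.3, the spacetime covectors in the joint wave front set of $G$ are $(p,-p')$, with $p,p'$ both in $\mathcal N_s^+$ or both in $-\mathcal N_s^+$. The rules for products and integration now show that $x$ is good, a contradiction. Together with (1.1), this proves the first two assertions.

**Step 2.** The joint wave front sets of $W$ and $H$ consist of points with spacetime covectors $(-p,p')$, where $p,p'\in\mathcal N_s^+\cup\{0\}$ are not both zero. This set is disjoint from its negative. Since $w-\bar w$ is jointly smooth by Lemma 1.3(i), the joint wave front set of $w$ is empty. ∎

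### 2.2 The renormalized current

For a kernel $k$ and a compactly supported differential operator $X$, write $\operatorname{Tr}(Xk)=\int\operatorname{tr}(Xk)(x,x)$. For a variation $X$, define on $\mathcal F_0$
$$J(X)=\tfrac\kappa2\,{:}(\phi,X\phi){:}+j(X),\qquad j(X)=\tfrac\epsilon2\operatorname{Tr}(Xw),\qquad \Theta(X)=\big(J(X)-j(X)\big)\Omega .$$

The colons denote Fock normal ordering. As in [5], for $\Psi\in\mathcal F_0$ the distribution ${:}\phi(x)\phi(y){:}\Psi$ has covectors only in $\mathcal N^+\cup\{0\}$, so it restricts to the diagonal with all its derivatives. Thus $J(X)$ is the variation of the action $\frac\kappa2(\phi,P\phi)$, renormalized by subtracting $H$. It is the smeared current if $X$ varies the gauge field, and the smeared stress-energy tensor if $X$ varies the metric.

The number $j(X)$ is real, because $\operatorname{Im}w$ vanishes at spacelike separation and hence to infinite order on the diagonal. Wick's theorem gives
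$$[J(X),\varphi(\xi)]=i\phi(Xu_\xi),\qquad \langle\Theta(Y),\Theta(X)\rangle=\tfrac\epsilon2\operatorname{Tr}(YWX\overline W).\tag{2.2}$$
The kernel $WX\overline W$ is a multiple of $\langle\Phi\otimes\Phi,\Theta(X)\rangle$, so it also restricts to the diagonal.

In a family, $J_s,j_s,\Theta_s$ refer to $\omega_s$. They all act on, or belong to, the same Fock space.

**Lemma 2.3.**

*(i) If the variation $X_s$ depends smoothly on $s$, then so do $j_s(X_s)$ and $\Theta_s(X_s)$.*

*(ii) If $Z$ generates compactly supported automorphisms of the $\mathsf G$-bundle, possibly moving the base, then $J([Z,P])=0$.*

*(iii) If a bounded operator $Q$ intertwines the field representations of states $\omega'$ and $\omega$, then $\langle\Psi,QJ'(X)\Psi'\rangle=\langle J(X)\Psi,Q\Psi'\rangle$ for $\Psi\in\mathcal F_0$, $\Psi'\in\mathcal F_0'$.*

*Proof.* (i) For $j$ this is Proposition 2.2. The product $\Phi_s(x)\otimes X_s\Phi_s(x)$ has no point with vanishing spacetime covector in its joint wave front set. Its integral over $x$ is therefore smooth in $s$.

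(ii) The normal ordered part vanishes because $P\phi=0$. Further,
$$\operatorname{Tr}([Z,P]w)=\operatorname{Tr}\big(Z(Pw-wP)\big).$$
The smooth kernel $Pw-wP=HP-PH$ vanishes to infinite order on the diagonal, by Lemma 1.4.

(iii) We have $\langle\Psi,Q\phi'(x)\phi'(y)\Psi'\rangle=\langle\phi(y)\phi(x)\Psi,Q\Psi'\rangle$. In case (B) this follows by differentiating the relation for Weyl operators twice. Subtract $\kappa H(x,y)\langle\Psi,Q\Psi'\rangle$ from both sides, apply $X$, and integrate over the diagonal. ∎

### 2.3 Integrability of the current

By Lemma 2.3 and Section 1.2, $j$ is a smooth one-form on the backgrounds near $P$. Write $\delta_Xj(Y)=\frac{d}{ds}\big|_0\,j_{P+sX}(Y)$, and define the *curvature*
$$\mathcal C_P(X,Y)=\delta_Xj(Y)-\delta_Yj(X)-2\operatorname{Im}\langle\Theta(X),\Theta(Y)\rangle .\tag{2.3}$$
It is antisymmetric, smooth in $(P,X,Y)$, and affine in $\log\ell$. By (1.3),
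$$\mathcal C^\ell_P(X,Y)=\mathcal C^{\ell/\lambda}_{\lambda^dP}(\lambda^dX,\lambda^dY).\tag{2.4}$$

**Lemma 2.4.**

*(i) $\mathcal C_P$ does not depend on the state.*

*(ii) $\mathcal C_P(X,Y)$ depends only on the germs of $P,X,Y$ along $\operatorname{supp}Y$, and is invariant under isomorphisms of these germs.*

*(iii) $\mathcal C_P([Z,P],Y)=0$ for $Z$ as in Lemma 2.3(ii).*

*Proof.* (i) Replace $W$ by $W+\nu$, with $\nu=\nu^*$ smooth and real. Then $\delta_X\nu=-G^+X\nu-\nu XG^-$. Traces containing $\nu$ are cyclic and invariant under adjoints. The first two terms of (2.3) therefore change by $-\epsilon\operatorname{Tr}(YGX\nu)$.

By (2.2), the inner product in (2.3) changes by $\epsilon\operatorname{Tr}(XWY\nu)$ plus a real number. Its imaginary part changes by
$$\tfrac\epsilon2\operatorname{Tr}(XGY\nu)=-\tfrac\epsilon2\operatorname{Tr}(YGX\nu).$$
The two changes cancel in (2.3).

(ii) Suppose first that $\operatorname{supp}X$ does not meet $J^+(\operatorname{supp}Y)$. Then $\delta_Yj(X)=0$. Near the diagonal over $\operatorname{supp}Y$ we have $\delta_XH=0$ and
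$$\delta_XW=-G^+XW-WXG^-=-GXW+WXG=i\big(WX\overline W-\overline WXW\big).$$
By (2.2), $\delta_Xj(Y)=2\operatorname{Im}\langle\Theta(X),\Theta(Y)\rangle$, so $\mathcal C_P(X,Y)=0$.

Any two distinct points have neighbourhoods which are in this causal position, in one order or the other. Antisymmetry and partitions of unity give $\mathcal C_P(X,Y)=0$ whenever the supports are disjoint.

We may therefore assume that $X$ and $Y$ are supported near one point. If two backgrounds agree near that point, choose a causally convex neighbourhood for each inside the region of agreement. Their intersection is causally convex for both. The curvature can be computed there with the restricted states, and (i) concludes the argument.

(iii) Let $U_\theta=e^{\theta Z}$, and consider the family $U_\theta(P+sY)U_\theta^{-1}$. Uniqueness for the Cauchy problem gives $\Phi_{\theta,s}=U_\theta\Phi_{0,s}$. Hence the $s$-component of $j$ is independent of $\theta$. The $\theta$-components of $j$ and $\Theta$ vanish by Lemma 2.3(ii). ∎

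**Theorem 2.5.** *The curvature $\mathcal C$ vanishes identically.*

*Proof.* We first show that $\mathcal C$ vanishes to order $n$ at backgrounds with constant coefficients, and then rescale.

**Step 1.** Work on $\mathbb R^n$ with the trivial bundle, and identify operators with their coefficients. Let $c_*$ denote $\Box-1$, respectively $\gamma^\mu\partial_\mu+1$. Fix a ball $\mathbb B$ and a cutoff $\chi_0$ equal to $1$ on it. For a constant list $c$ with the same leading coefficient as $c_*$, put $\hat c=c_*+\chi_0(c-c_*)$. For small $\psi$ supported in $\mathbb B$, the background $\hat c+\psi$ is joined to $c_*$ by a segment, so it carries the transported vacuum.

By Section 1.2 and the kernel theorem, the $k$th derivative of $\mathcal C_{\hat c+\psi}(X,Y)$ at $\psi=0$ is a distribution on $\mathbb B^{k+2}$. By Lemma 2.4(ii), it is supported on the total diagonal and invariant under small translations. It therefore equals
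$$\int \mathsf E_k(\psi_1,\dots,\psi_k;X)\cdot Y\,dx,$$
where $\mathsf E_k$ is a multilinear differential operator with constant coefficients, symmetric in the $\psi_i$.

**Step 2.** Apply Lemma 2.4(iii) to a vector field equal to $\partial_\mu$ near $\operatorname{supp}Y$. By locality, $\mathcal C_{\hat c+\theta\psi}(\partial_\mu\psi,Y)=0$ for small $\theta$. Expanding in $\theta$ and polarizing gives
$$\sum_{i=0}^k\mathsf E_k(\psi_0,\dots,\widehat{\psi_i},\dots,\psi_k;\partial_\mu\psi_i)=0\qquad\text{for all }\mu .$$
This differential identity holds for all smooth $\psi_i$. Take $\psi_i(x)=e^{p_i\cdot x}\psi_i(0)$. Then
$$\sum_{i=0}^kp_i\otimes\mathsf E_k(\psi_0,\dots,\widehat{\psi_i},\dots,\psi_k;\psi_i)=0 .$$
If $k+1\le n$, generic covectors $p_0,\dots,p_k$ are linearly independent, so each summand vanishes. The symbol of $\mathsf E_k$ is a polynomial, and thus $\mathsf E_k=0$ for $k<n$. Taylor's formula gives
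$$\mathcal C_{\hat c+\theta\psi}(X,Y)=O(\theta^n),\tag{2.5}$$
uniformly when $(c,\psi,X,Y)$ depends smoothly on a parameter in a compact set.

**Step 3.** Let $P$ be arbitrary, with $X,Y$ supported in a chart. Choose $\chi\in C_c^\infty(\mathbb R^n)$ whose integer translates sum to $1$, and $\chi'\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $\operatorname{supp}\chi$. Put $\chi_{y,\lambda}(x)=\chi((x-y)/\lambda)$, and likewise for $\chi'$. By locality,
$$\mathcal C_P(X,Y)=\sum_{y\in\lambda\mathbb Z^n}\mathcal C_P(\chi'_{y,\lambda}\cdot X,\ \chi_{y,\lambda}\cdot Y).\tag{2.6}$$
There are $O(\lambda^{-n})$ non-zero terms.

Choose normal coordinates at $y$, smoothly in $y$. In case (F), also choose a frame in which the tetrad is radially parallel and equals the coordinate basis at $y$. The leading coefficient of $P$ is then the Minkowskian one, up to terms of second order in the coordinates.

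Dilate these coordinates by $\lambda$, and multiply all operators by $\lambda^d$. A coefficient $f$ of weight $q$ becomes $\lambda^qf(\lambda z)$. The rescaled background thus has the form
$$c_{y,\lambda}+\lambda^2\psi_{y,\lambda}(z),$$
with $c_{y,\lambda}$ constant in $z$. Both $c_{y,\lambda}$ and $\psi_{y,\lambda}$ are smooth in $(y,\lambda)$, including at $\lambda=0$. So are the two rescaled variations, whose supports lie in a fixed ball.

By locality we may cut off the background outside a larger ball, and apply (2.5) with $\theta=\lambda^2$. We do so for two values of $\ell$. Since $\mathcal C$ is affine in $\log\ell$, (2.4) shows that each term of (2.6) is $O(\lambda^{2n}|\log\lambda|)$, uniformly in $y$. Hence $\mathcal C_P(X,Y)=O(\lambda^n|\log\lambda|)$. Let $\lambda\to0$. ∎

## 3. Quantum fields in external backgrounds: the S-matrix

In this section we state the axioms for an S-matrix, construct one, and determine the freedom in its phase.

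Let $\mathfrak M(P)$ be the von Neumann algebra generated by the $e^{i\phi(f)}$, respectively the $\phi(f)$, in the direct sum of the Fock representations of *all* states of $P$. An element of $\mathfrak M(P)$ is a single observable, defined simultaneously in all these representations.

Let $N\subset M$ be open and causally convex. For each state, let $\mathcal H_N$ be the one-particle space of its restriction to $N$. The Fock space factors along $\mathcal H=\mathcal H_N\oplus\mathcal H_N^\perp$, and the fields in $N$ act on the first factor. This defines a normal homomorphism $\iota_N:\mathfrak M(P|_N)\to\mathfrak M(P)$.

For members $P,P'$ of a family, transport is a bijection on states, by Proposition 2.2 and (1.1). Hence $\phi'(f)\mapsto\phi(r_+f)$ extends to an isomorphism $\rho_{P,P'}:\mathfrak M(P')\to\mathfrak M(P)$.

**Definition 3.1.** An *S-matrix* assigns a unitary $S(\mathbf P)\in\mathfrak M(P_0)$ to each path $\mathbf P=(P_s)_{s\in[0,1]}$, subject to the following conditions.

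**(i) Homotopy invariance.** $S(\mathbf P)$ is unchanged by smooth homotopies with fixed endpoints. Within a family we may therefore write $S(P,P')$.

**(ii) Dynamics.** $S(P,P')\,\phi(r_+f)\,S(P,P')^{-1}=\phi(r_-f)$.

**(iii) Locality and covariance.** $S$ commutes with isomorphisms of backgrounds. If $N\supset K$ is open and causally convex, then $S(\mathbf P)=\iota_NS(\mathbf P|_N)$.

**(iv) Composition.** Within a family, $S(P,P'')=S(P,P')\,\rho_{P,P'}\big(S(P',P'')\big)$.

**(v) Causal factorization.** Let $P+X_s+Y_{s'}$ be a family with $X_0=Y_0=0$. Suppose the $X_s$ and $Y_{s'}$ are supported in compact sets $K_X$ and $K_Y$, with $K_X\cap J^-(K_Y)=\emptyset$ for the metric of $P$. Then
$$S(P,P+X_1+Y_1)=S(P,P+X_1)\,S(P,P+Y_1).$$

**(vi) Ward identity.** If $U_s$ is a smooth compactly supported path of automorphisms of the $\mathsf G$-bundle, then the path $U_sPU_s^{-1}$ has $S=1$.

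**(vii) Regularity.** For each family, state and $\Psi\in\mathcal F_0$, the map $s\mapsto S(P_0,P_s)\Psi$ is $C^1$. Moreover,
$$\langle\Omega,S^{-1}dS\,\Omega\rangle=i\,\mathcal T^{\omega_s}_{P_s}(dP_s).$$
Here $\mathcal T_P^\omega$ integrates the coefficients of a variation against smooth functions determined by $(P,\omega)$, and these functions are jointly smooth in families.

### 3.1 Existence of the S-matrix

**Theorem 3.2.** *In cases (B) and (F), and for every $n\ge2$, there is an S-matrix. In every family and every state it obeys the action principle*
$$dS(P_0,P_s)\,\Psi=i\,S(P_0,P_s)\,J_s(dP_s)\,\Psi,\qquad\Psi\in\mathcal F_0 .\tag{3.1}$$

We need two lemmas. Fix a family and a state of $P_0$. Define real-linear maps of $\mathcal H_0$ by
$$T_s\xi=\xi-\Phi(\tau_+u_\xi),\qquad D_s(X)\xi=-\Phi_s(XR_+u_\xi),$$
where $\tau_+$ and $R_+$ refer to $(P_0,P_s)$. Note that $R_+u_\xi$ is the solution which (2.1) attaches to $\xi$ in the state $\omega_s$.

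**Lemma 3.3.** *The $T_s$ extend to bounded bijections of $\mathcal H$ preserving $\beta$, and $T_s\Phi(r_+f)=\Phi(r_-f)$. The map $s\mapsto T_s\,i\,T_s^{-1}-i$ is $C^1$ in Hilbert–Schmidt norm. Moreover, $T_{s_0}^{-1}T_s$ is the corresponding map for $(P_{s_0},P_s)$ in the state $\omega_{s_0}$.*

*Proof.* By (1.2), $T_s\Phi(r_+f)=\Phi(r_-f)$, and $T_s$ has the inverse $\xi\mapsto\xi+\Phi(\tau_-u_\xi)$. By (2.1) and (1.2),
$$\beta(T_s\xi,T_s\xi')-\beta(\xi,\xi')=\big(u_\xi,(\tau_+-\tau_-+\tau_-G\tau_+)u_{\xi'}\big)=0 .$$
The last identity in (1.2) gives
$$dT_s=T_sD_s(dP_s)\quad\text{on }\mathcal H_0 .\tag{3.2}$$
The operator $D_s$ depends only on $(P_s,\omega_s)$, and all maps preserve $\mathcal H_0$. Two solutions $T,T'$ of this kind satisfy $d(T\,T'^{-1})=0$, which proves the last assertion.

By (2.2), $[iJ_s(X),\varphi(\xi)]=\varphi(D_s(X)\xi)$. Insert $a(\xi)=\frac12(\varphi(\xi)+i\varphi(i\xi))$ and apply the result to $\Omega$. The antilinear part $D_-=\frac12(D+iDi)$ then satisfies
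$$D_-\xi=-i\,a(\xi)\Theta_s(X).\tag{3.3}$$
By Lemma 2.3(i), $D_-$ is Hilbert–Schmidt and continuous in $s$ in that norm.

The operator $D$ is $\beta$-skew, so its complex-linear part is skew-Hermitian. Along a line in parameter space,
$$\Big|\tfrac d{ds}\|T_s^{-1}\xi\|^2\Big|\le2\|D_-\|\,\|T_s^{-1}\xi\|^2 .$$
Gronwall's inequality bounds both $T_s$ and $T_s^{-1}$, locally uniformly in $s$. They are therefore strongly continuous on $\mathcal H$. So are their real adjoints, since they preserve $\beta$. Consequently
$$d(T_s\,i\,T_s^{-1})=-2\,T_s\,iD_-\,T_s^{-1}$$
is continuous in Hilbert–Schmidt norm. ∎

**Lemma 3.4.** *Near every parameter value there are even unitaries $V_s$ with $V_s\varphi(\xi)V_s^{-1}=\varphi(T_s\xi)$, such that $V_s\Psi$ is $C^1$ for $\Psi\in\mathcal F_0$ and*
$$V_s^{-1}dV_s\,\Psi=i\,(J_s-j_s+\alpha)\Psi .\tag{3.4}$$
*Here $J_s$ and $j_s$ are evaluated on $dP_s$, and $\alpha$ is a continuous real one-form. In the sense of distributions,*
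$$d\alpha(\partial_1,\partial_2)=2\operatorname{Im}\big\langle\Theta_s(\partial_1P_s),\Theta_s(\partial_2P_s)\big\rangle .\tag{3.5}$$

*Proof.* We use the following form of the implementability theorems [27, 28, 10]. Let $T$ be a bounded bijection preserving $\beta$, with $TiT^{-1}-i$ small in Hilbert–Schmidt norm. Then $T$ has an even unitary implementer $V$, unique up to a phase. One may take $V\Omega$ to be the normalization of $e^{\Xi}\Omega$. Here $\Xi$ creates a pair whose wave function depends real-analytically on $TiT^{-1}-i$ and vanishes with it.

For small $\Xi$, the series for $e^\Xi\Omega$ converges in the graph norm of every power of the number operator. By Lemma 3.3, the vector
$$V_s\varphi(\xi_1)\cdots\varphi(\xi_k)\Omega=\varphi(T_s\xi_1)\cdots\varphi(T_s\xi_k)V_s\Omega\tag{3.6}$$
is thus $C^1$ near $s=0$, for $\xi_i\in\mathcal H_0$.

At $s=0$, the derivative $dV\,\Omega$ is a two-particle vector. Differentiating
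$$\big(\varphi(T_s\xi)+i\varphi(T_si\xi)\big)V_s\Omega=0$$
gives $a(\xi)\,dV\,\Omega=-D_-\xi$. By (3.3), $dV\,\Omega=i\Theta$. Differentiating (3.6) now gives (3.4) at $s=0$.

By the last assertion of Lemma 3.3, the same construction applies with any $s_0$ as base point. Finite products give implementers near every parameter value. Two local choices differ by a $C^1$ phase, so (3.4) holds everywhere.

Finally, $\Psi_s=V_s\Omega$ is $C^1$, and $i\alpha=\langle\Psi_s,d\Psi_s\rangle$. Mollifying in $s$ shows that $d\alpha(\partial_1,\partial_2)=2\operatorname{Im}\langle\partial_1\Psi_s,\partial_2\Psi_s\rangle$. Substituting $d\Psi_s=iV_s(\alpha\Omega+\Theta_s)$ gives (3.5). ∎

*Proof of Theorem 3.2.* We construct $S$ in each state, show that these operators define one element of $\mathfrak M(P_0)$, and check the remaining axioms.

**Step 1.** By (2.3) and (3.5), $d(j-\alpha)$ is the pull-back of $\mathcal C$ to the parameter space. It vanishes by Theorem 2.5. Locally, then, $j-\alpha=d\vartheta$ with $\vartheta\in C^1$, and $e^{i\vartheta}V_s$ satisfies (3.1).

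Two $C^1$ families of implementers with the same value of $\langle\Omega,S^{-1}dS\,\Omega\rangle$ differ by a locally constant phase. The parameter set is convex, so the local solutions glue to a unique family $S_s^\omega$ with $S_0^\omega=1$.

By uniqueness, the construction commutes with smooth maps of parameter sets. Applying this to a homotopy gives (i). Lemma 3.3 gives (ii) and, again by uniqueness, (iv). Property (vii) holds with $\mathcal T=j$, by Proposition 2.2. Along the paths in (vi), Lemma 2.3(ii) gives $J_s(\dot P_s)=0$, so $S=1$.

**Step 2.** Let $Q$ intertwine the representations of $\omega'$ and $\omega$. By (ii), so does $Q_s=(S_s^\omega)^{-1}QS_s^{\omega'}$. Since $r_+$ is bijective, $Q_s$ also intertwines the representations of $\omega_s'$ and $\omega_s$. By (3.1) and Lemma 2.3(iii),
$$d\langle\Psi,Q_s\Psi'\rangle=i\langle\Psi,Q_sJ'_s\Psi'\rangle-i\langle J_s\Psi,Q_s\Psi'\rangle=0 .$$
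Hence $Q_s=Q$. Elements of the commutant $\mathfrak M(P_0)'$ are matrices of such intertwiners. The bicommutant theorem gives
$$S(P_0,P_s):=\bigoplus_\omega S_s^\omega\in\mathfrak M(P_0).$$

**Step 3.** All ingredients commute with isomorphisms. Let $N\supset K$ be causally convex. The Green operators of the family restrict to those on $N$, so $T_s$ restricts on $\mathcal H_N$ to the map built from $\omega|_N$.

It follows that $T_s$ also preserves the $\beta$-complement $\mathcal H_N^\perp$. It is the identity there, because $T_s-1$ has range in $\mathcal H_N$. Since $S_s^{\omega|_N}$ is even, $S_s^{\omega|_N}\otimes1$ implements $T_s$. The one-form $j$ is the same on $N$ as on $M$. Uniqueness in Step 1 gives $S_s^\omega=S_s^{\omega|_N}\otimes1$, which is (iii).

**Step 4.** In the situation of (v), put $N=M\setminus J^+(K_X)$. This set contains $K_Y$, and is a past set for both $P$ and $P'=P+X_1$. On test sections supported in $N$, the map $r_+(P,P')$ is the identity. By (iii),
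$$\rho_{P,P'}\big(S(P',P'+Y_1)\big)=\iota_NS(P|_N,P|_N+Y_1)=S(P,P+Y_1).$$
Property (iv) now gives (v). ∎

### 3.2 Uniqueness of the S-matrix

The phase is fixed up to a local variational term. The argument adapts the classification of Wick powers in [16, 22].

**Theorem 3.5.** *Let $S'(\mathbf P)=e^{i\vartheta(\mathbf P)}S(\mathbf P)$, with $\vartheta(\mathbf P)\in\mathbb R$, be another S-matrix.*

*(a) Modulo $2\pi$, one has $\vartheta(\mathbf P)=\int_0^1\mathcal E_{P_s}(\dot P_s)\,ds$. The one-form $\mathcal E$ is closed, and its density is a covariant differential operator of locally bounded order in $P$.*

*(b) Suppose also that $\mathcal E_{\lambda^dP}(\lambda^dX)$ is a polynomial of bounded degree in $\log\lambda$. Then the component of $\mathcal E$ dual to a coefficient of weight $q$ is a polynomial of total weight $n-q$ in the jets of positive weight. Each derivative counts one, and the coefficients depend smoothly on the leading coefficient of $P$.*

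*Proof.* (a) The difference $\mathcal E_P(X)=\mathcal T'^{\,\omega}_P(X)-j(X)$ is the derivative of $\vartheta$ along $P+sX$, so it is independent of $\omega$. Integration gives the formula, and (i) gives closedness.

By (iii), as in Lemma 2.4(ii), the density of $\mathcal E$ is covariant and depends only on germs. By (vii) it is jointly smooth in families. After cutting off, the same holds for arbitrary smooth families of germs. Theorem 1.2 applies.

(b) In coordinates centred at the given point, let $\psi_\lambda$ be the rescaled coefficients, as in Step 3 of Theorem 2.5. For the component $\mathcal E_q$, the hypothesis gives
$$\mathcal E_q(\psi_\lambda)(0)=\lambda^{n-q}\Big(\mathcal E_q(\psi)(0)+\sum_{l=1}^{l_0}c_l\log^l\lambda\Big).$$
The left side is smooth at $\lambda=0$, so all $c_l$ vanish. Thus $\mathcal E_q(\psi)(0)$ is its Taylor coefficient of order $n-q$. Near the jet of the constant list $\psi_0$, the operator $\mathcal E_q$ is a smooth function of a finite jet. The chain rule gives the asserted polynomial. ∎

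### 3.3 Examples

Let $P_0$ be a Klein–Gordon or Dirac operator on Minkowski spacetime, in its vacuum representation. Write $S(X)$ for the S-matrix of the segment from $P_0$ to $P_0+X$.

Suppose that $0$, $Y$, $X+Y$, $Y+X'$ and $X+Y+X'$ lie in a convex set of perturbations, all of which give backgrounds. Properties (i), (iv) and (v) yield Bogoliubov's relation
$$S(X+Y+X')=S(X+Y)\,S(Y)^{-1}\,S(Y+X')\tag{3.7}$$
whenever $\operatorname{supp}X$ misses the causal past of $\operatorname{supp}X'$ for the metric of $P_0+Y$.

**Kinetic perturbations.** The class considered in [6] consists of the operators $\partial_\mu g^{\mu\nu}\partial_\nu+B$ which equal $\Box-m^2$ outside a compact set, with $g^{00}<0$ and $(g^{ij})$ positive definite. It is convex, and by Section 1.1 it consists of backgrounds. Straight segments are preserved by Poincaré transformations, so Theorem 3.2 gives the following strengthening of the result of [6] on phases.

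**Corollary 3.6.** *Let $m>0$, or $m=0$ and $n\ge3$. The unitaries $S(X)$ are defined on this class and on all its Lorentz transforms. They satisfy (3.7) within each class, and*
$$U(\Lambda)S(X)U(\Lambda)^{-1}=S(\Lambda_*X)$$
*for every orthochronous Poincaré transformation $\Lambda$, where $U$ is the vacuum representation. They obey the Ward identity (vi) and the action principle (3.1).*

**External field QED.** Let $P_A=\gamma^\mu(\partial_\mu-iA_\mu)+m$ on $\mathbb R^4$, with $m>0$ and $A$ smooth and compactly supported. Write $S(A)$ for the corresponding S-matrix.

**Corollary 3.7.** *The unitaries $S(A)$ exist for potentials of arbitrary size. They are covariant under the connected Poincaré group, satisfy (3.7), and obey $S(A+d\chi)=S(A)$ for $\chi\in C_c^\infty$. Their logarithmic derivative is the conserved renormalized current of Section 2.2. Any S-matrix as in Theorem 3.5(b) differs from them by a factor $\exp\big(ic\int F_{\mu\nu}F^{\mu\nu}\big)$, with $F=dA$ and $c\in\mathbb R$.*

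*Proof.* The $P_A$ form an affine space of backgrounds, and $P_{A+s\,d\chi}=e^{is\chi}P_Ae^{-is\chi}$. All but the last assertion follow from Theorem 3.2 and Lemma 2.3(ii).

On variations of $A$, the density of $\mathcal E$ is a gauge invariant Lorentz vector which is polynomial of weight three in $m$ and the jets of $A$. It is therefore a multiple of $\partial_\nu F^{\nu\mu}$. Integrating along the segment gives the stated factor, a finite charge renormalization. ∎

**Remark.** Conservation of a point-split stress-energy tensor usually requires an explicit correction term [21]. Here that correction is contained in the use of half-densities and in the finite parts defining $h_k$.
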